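\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A speed limit for weak turbulence]{A speed limit for weak turbulence at every positive regularity for the cubic defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast Sobolev norms can grow under the cubic defocusing nonlinear Schr\"odinger flow on the square two dimensional torus. For every $s>0$ and data of any size, we show that the $H^s$ norm is $O((t\log t)^{|s-1|})$ as $t\to\infty$. The new case is $0<s<1$. There the energy may be infinite, and for small $s$ the available theory gives only double exponential bounds.

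The proof rests on an almost conservation law whose constants depend on the solution only through its mass. The power of the frequency gained in this law is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=F(u):=|u|^2u,\qquad u(0)=u_0,
\end{equation}
on $\T^2=\R^2/(2\pi\Z)^2$, equipped with normalized measure. Smooth solutions conserve the mass $\|u\|_{L^2}^2$ and the energy
\[
E(u):=\int_{\T^2}\tfrac12|\nabla u|^2+\tfrac14|u|^4\,dx .
\]
These control the norms $\|u\|_{H^s}^2:=\sum_{\xi\in\Z^2}\la\xi\ra^{2s}|\hat u(\xi)|^2$ for $s=0$ and $s=1$.

Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT10} proved that for $s>1$ an arbitrarily small $H^s$ norm can become arbitrarily large. They pointed out that such a transfer of energy to high frequencies must be accompanied by a transfer of mass to low frequencies. Run backwards in time, the same process lets a small mass at very high frequency use its energy to lift a much larger mass to an intermediate frequency. The norms with $0<s<1$ detect this, and they too can pass from small to large \cite{GHHMP,BGL}.

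Bourgain \cite{B00} asked how fast Sobolev norms can grow. Above the energy space the answer is now known to be $t^{s-1}$, by work of Chen \cite{C2}. Our main result is a corresponding upper bound in the whole range below the energy space.

\begin{theorem}\label{main}
Let $s>0$ and $M>0$. Let $u$ be the global solution of \eqref{nls} with $u_0\in H^s(\T^2)$ and $\|u_0\|_{L^2}^2\le M$. Put $R:=2+\|u_0\|_{H^s}$ and $\tau:=2+|t|$. There is $C=C(s,M)$ such that the following hold for all $t\in\R$.
\begin{enumerate}
\item If $0<s<1$, then
\[
\|u(t)\|_{H^s}\le CR\,[\tau\log(R\tau)]^{1-s}.
\]
\item If $s>1$ and $e:=(2+E(u_0))^{1/2}$, then
\[
\|u(t)\|_{H^s}\le CR+Ce^s[\tau\log(e\tau)]^{s-1}.
\]
\end{enumerate}
\end{theorem}

No smallness is assumed. In particular, every solution of positive regularity below $H^1$ grows sublinearly in its own norm. Since the flow is reversible and (1) is essentially linear in $R$, the theorem also limits decay.

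\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}(1),
\[
C^{-1}[\tau\log(R\tau)]^{s-1}\le\frac{2+\|u(t)\|_{H^s}}{2+\|u_0\|_{H^s}}\le C[\tau\log(R\tau)]^{1-s}.
\]
Thus changing this quantity by a large factor $K$, in either direction, requires $\tau\log(R\tau)\ge cK^{1/(1-s)}$ with $c=c(s,M)>0$.
\end{corollary}

Two limitations should be stated at once. We do not construct solutions growing like $t^{1-s}$, so the sharpness of the exponent in (1) remains open. What we can show is that the estimate behind it is sharp; see Section \ref{app}. Nor do we address the question raised in \cite{CKSTT10} of whether unbounded growth is generic.

We now review earlier work. For $s>1$, polynomial upper bounds go back to Bourgain \cite{B96} and Staffilani \cite{St}. Planchon, Tzvetkov and Visciglia \cite{PTV} reached the exponent $s-1+\varepsilon$. Lower bounds following \cite{CKSTT10} include the polynomial transfer time of Guardia and Kaloshin \cite{GK}, Hani's results on long-time instability \cite{H}, and Chen's unbounded orbits \cite{C1}. The note \cite{C2} announces the bound $O(t^{s-1})$ for smooth solutions, together with a smooth solution attaining that exponent. Part (2) of Theorem \ref{main} is therefore not new as a growth rate, and it is weaker than \cite{C2} by a logarithm. We include it because it has the same proof as part (1) and displays the dependence on the energy.

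For $s<1$, local well-posedness is due to Bourgain \cite{B93}. The $I$-method of \cite{CKSTT02} gives global solutions with polynomial bounds when $s$ is large enough. On $\T^2$ this was done for $s>2/3$ in \cite{B04,DPST} and for $s>3/5$ by Schippa \cite{Sch}. Herr and Kwak \cite{HK1,HK2} then proved global well-posedness for all $s>0$. They used a sharp Strichartz estimate and, for large data, Dodson's Euclidean theorem \cite{D}. In their theory a norm of size $R$ grows by at most a fixed factor in time comparable to $1/\log R$. Iterating this gives a double exponential bound. To our knowledge, no polynomial bound has appeared for small $s$.

The proof combines these two approaches. We use the modified energy of \cite{CKSTT02}, and for $s>1$ its ``upside-down'' form \cite{So,CKO}. In the usual $I$-method, both the local time of existence and the energy increment are estimated by powers of the modified energy. Those powers are what restrict $s$. Here the local time comes from \cite{HK1,HK2}. In the increment we arrange for one of the four factors to be measured by the mass alone. The modified energy at frequency $N$ then remains of size $A^2$ for a time comparable to $N/(A\log N)$, provided only that $A$ is a small multiple of $N$ or less. Data in $H^s$, $s<1$, have $A\lesssim N^{1-s}$, so this condition holds for every $s>0$.

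Section \ref{overview} states three ingredients and deduces Theorem \ref{main} from them. The first is quoted from the literature. The other two are proved in Sections \ref{local} and \ref{increment}. Section \ref{app} shows that the almost conservation law cannot be improved by any power of $N$.

\section{Overview and Proof of Main Theorem}\label{overview}

\subsection{Preliminary Reductions: The Modified Energy}

Fix $s>0$ and $M>0$, and put $\sigma:=\min(s,1)$. Implicit constants may depend on $s$ and $M$, and all solutions have mass at most $M$. Smooth data give smooth global solutions. By the well-posedness recalled below, it suffices to prove Theorem \ref{main} for these. By time reversal we may take $t\ge0$.

Choose a smooth positive radial function $m$ on $\R^2$ with $m(\xi)=1$ for $|\xi|\le1$ and $m(\xi)=|\xi|^{s-1}$ for $|\xi|\ge2$. If $s\le1$ we also require $m\le1$. For a dyadic number $N\ge64$, let $I=I_N$ be the Fourier multiplier with symbol $m(\xi/N)$, and set
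\[
A_N(f):=\bigl(1+E(If)\bigr)^{1/2}.
\]
If $f$ has mass at most $M$, then $\|If\|_{L^2}\lesssim1+N^{-1}\|\nabla If\|_{L^2}$. Hence
\begin{equation}\label{coercive}
\|f\|_{H^\sigma}\lesssim\|If\|_{H^1}\lesssim A_N(f).
\end{equation}
Conversely, the inequality $\|g\|_{L^4}^4\lesssim\|g\|_{L^2}^2\|g\|_{H^1}^2$ gives
\begin{equation}\label{converse}
A_N(f)\lesssim1+\|If\|_{H^1}\qquad\text{whenever }\|If\|_{H^1}\le N .
\end{equation}

\subsection{First Ingredient: Spacetime Bounds on Logarithmic Intervals}

For $S\subset\Z^2$, let $P_S$ denote the Fourier projection onto $S$. We use the following results of Herr and Kwak. Part (b) is the form of their quantitative large data theory that we need.

\begin{proposition}[First Ingredient, \cite{HK1,HK2}]\label{HK}
\leavevmode
\begin{enumerate}
\item[(a)] If $2\le\#S<\infty$ and $J$ is an interval with $|J|\le1/\log\#S$, then
\[
\|e^{it\Delta}P_Sf\|_{L^4(J\times\T^2)}\lesssim\|f\|_{L^2}.
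\]
\item[(b)] The problem \eqref{nls} is globally well-posed in $H^\sigma(\T^2)$ for every $\sigma>0$. There are $c_0,B>0$, depending only on $\sigma$ and $M$, such that solutions of mass at most $M$ satisfy
\[
\|u\|_{L^4([0,T]\times\T^2)}\le B,\qquad T=\frac{c_0}{\log(2+\|u_0\|_{H^\sigma})}.
\]
\end{enumerate}
\end{proposition}

For small $M$ our argument does not need the bound in (b); see Remark \ref{small}.

\subsection{Second Ingredient: Local Control}

For a scalar function $g$ on an interval $J$, let $\|g\|_{V^2(J)}$ be the sum of $\sup_J|g|$ and the supremum of $(\sum_k|g(t_{k+1})-g(t_k)|^2)^{1/2}$ over increasing sequences in $J$. Following \cite{HTT}, define
\[
\|u\|_{Y(J)}^2:=\sum_{\xi\in\Z^2}\bigl\|e^{it|\xi|^2}\hat u(t,\xi)\bigr\|_{V^2(J)}^2,
\qquad X(J):=\|\la\nabla\ra Iu\|_{Y(J)} .
\]

\begin{proposition}[Second Ingredient: Local Control]\label{control}
There is $\kappa=\kappa(s,M)\in(0,1)$ with the following property. If $u$ is a smooth solution with $A:=A_N(u(0))\le\kappa N$, and $J=[0,\kappa/\log N]$, then
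\[
\|u\|_{L^4(J\times\T^2)}\lesssim1,\qquad X(J)\lesssim A.
\]
\end{proposition}

The point is that the length of $J$ does not depend on $A$.

\subsection{Third Ingredient: The Energy Increment}

\begin{proposition}[Third Ingredient: The Energy Increment]\label{incr}
Under the hypotheses of Proposition \ref{control},
\[
|E(Iu(t))-E(Iu(0))|\le C_0\frac{A^3}{N}\qquad\text{for all }t\in J,
\]
where $C_0=C_0(s,M)$.
\end{proposition}

\subsection{The Iteration Argument and the Proof of Theorem \ref{main}}

We first extend Proposition \ref{incr} to long times.

\begin{proposition}[Almost conservation]\label{almost}
There is $c=c(s,M)>0$ such that, if $u$ is smooth and $A:=A_N(u(0))\le cN$, then for $0\le t\le cN/(A\log N)$ we have $A_N(u(t))\le2A$ and
\begin{equation}\label{law}
|E(Iu(t))-E(Iu(0))|\lesssim\frac{A^3}{N}\,(1+t\log N).
\end{equation}
\end{proposition}

\begin{proof}
Take $c\le\kappa/2$ and cover $[0,t]$ by at most $1+\kappa^{-1}t\log N$ consecutive intervals of length $\kappa/\log N$. As long as $A_N\le2A$ at the left endpoint, Proposition \ref{incr} shows that $E(Iu)$ changes by at most $8C_0A^3/N$ on each of them. The total change is at most
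\[
8C_0\frac{A^3}{N}\bigl(1+\kappa^{-1}t\log N\bigr)\le8C_0c\,(1+\kappa^{-1})A^2 .
\]
For small $c$ the right side is at most $3A^2$. The bound $A_N\le2A$ therefore propagates by induction, and \eqref{law} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_1$ be a large constant depending on $s$ and $M$.

Suppose first that $s<1$. Let $N\ge64$ be the least dyadic number with $N^s\ge C_1R\tau\log N$. Then
\[
N^s\lesssim R\tau\log(R\tau).
\]
We have $\|Iu_0\|_{H^1}\lesssim RN^{1-s}$, which is at most $N$ if $C_1$ is large. By \eqref{converse}, $A\lesssim RN^{1-s}$. Hence $A\tau\log N\lesssim N/C_1$, with a constant independent of $C_1$, and Proposition \ref{almost} applies. Together with \eqref{coercive} it gives
\[
\|Iu(t)\|_{H^1}\lesssim RN^{1-s}.
\]
On $|\xi|\le N$ we interpolate between this bound and the mass. On $|\xi|>N$ we use $\la\xi\ra^s\lesssim N^{s-1}\la\xi\ra m(\xi/N)$. The result is
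\[
\|u(t)\|_{H^s}\lesssim(RN^{1-s})^s+R\lesssim R[\tau\log(R\tau)]^{1-s}.
\]

Now suppose that $s>1$. Let $N\ge64$ be the least dyadic number with $N\ge C_1e\tau\log N$ and $N^{s-1}\ge R/e$. Then $\|Iu_0\|_{H^1}\lesssim e+N^{1-s}R\lesssim e$, so $A\lesssim e$ by \eqref{converse}. Proposition \ref{almost} applies again, and
\[
\|u(t)\|_{H^s}\lesssim N^{s-1}\|Iu(t)\|_{H^1}\lesssim N^{s-1}e\lesssim R+e^s[\tau\log(e\tau)]^{s-1}.\qedhere
\]
\end{proof}

The upper bound in Corollary \ref{cor} is part (1). The lower bound is trivial if $\|u(t)\|_{H^s}\ge\|u_0\|_{H^s}$. Otherwise it follows by applying (1) backwards from time $t$.

\section{Local Control}\label{local}

\subsection{General Notation}

Throughout this section and the next, $J$ is an interval with $|J|\le1/\log N$. We write $L^p$ for $L^p(J\times\T^2)$, $Y$ for $Y(J)$, and $\la\cdot,\cdot\ra$ for the inner product of $L^2(J\times\T^2)$. The symbol $f^*$ stands for either $f$ or $\bar f$.

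The letter $K$ ranges over $1,2,4,\dots$. Let $P_{\le K}$ be the smooth Littlewood--Paley multiplier which equals $1$ on $|\xi|\le K$ and vanishes on $|\xi|\ge2K$. Put $P_1:=P_{\le1}$, $P_K:=P_{\le K}-P_{\le K/2}$ for $K\ge2$, and $u_K:=P_Ku$. These operators are uniformly bounded on the Lebesgue spaces.

It is immediate from the definition that $Y$ controls $L^\infty_tL^2_x$, is invariant under spatial translations, and is square summable over disjoint sets of frequencies. A Fourier multiplier acts on $Y$ with norm at most the supremum of its symbol. We use two further facts from \cite{HHK,HTT}.
\begin{itemize}
\item (Transference) If $\|e^{it\Delta}P_Sf\|_{L^4}\le D\|f\|_{L^2_x}$ for all $f$, then $\|P_Su\|_{L^4}\lesssim D\|u\|_Y$.
\item (Duality) If $t_0$ is the left endpoint of $J$ and $\Phi\in L^1_tL^2_x$, then
\[
\Bigl\|\int_{t_0}^te^{i(t-t')\Delta}\Phi(t')\,dt'\Bigr\|_Y\lesssim\sup_{\|v\|_Y\le1}|\la\Phi,v\ra| .
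\]
\end{itemize}

Define
\[
w(K):=\bigl(1+\log_+(K/N)\bigr)^{1/4},\qquad
\omega_K:=\begin{cases}K,&K\le N,\\ N^{1-s}K^s,&K\ge N.\end{cases}
\]
Thus $\omega_K$ is comparable to the symbol of $\la\nabla\ra I$ at frequency $K$. With $a_K:=\|u_K\|_Y$ and $X:=X(J)$, we have $X^2\sim\sum_K\omega_K^2a_K^2$. Since $\omega_K/\omega_{K'}\lesssim(K/K')^\sigma$ for $K\le12K'$, Schur's test gives
\begin{equation}\label{schur}
\sum_K\omega_K^2\Bigl(\sum_{K_1\ge K/12}a_{K_1}\Bigr)^2\lesssim X^2 .
\end{equation}

\subsection{A Bilinear Estimate}

Let $S$ lie in a square of side $O(K)$, with arbitrary center. Then $J$ can be split into $O(w(K)^4)$ intervals on which Proposition \ref{HK}(a) applies. By transference,
\begin{equation}\label{strich}
\|P_Su\|_{L^4}\lesssim w(K)\|P_Su\|_Y .
\end{equation}
There is no loss when $K\lesssim N$. The next lemma ensures that any loss can be charged to the lower frequencies in a product.

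\begin{lemma}\label{bilinear}
If $G$ has spatial Fourier support in $|\xi|\le4K$, then
\[
\Bigl|\int_J\int_{\T^2}G\,f^*g^*\,dx\,dt\Bigr|\lesssim w(K)^2\|G\|_{L^2}\|f\|_Y\|g\|_Y .
\]
\end{lemma}

\begin{proof}
Tile $\Z^2$ by squares of side $K$, and decompose $f$ and $g$ accordingly. Each piece of $f$ interacts with $O(1)$ pieces of $g$, and conversely. Apply H\"older's inequality and \eqref{strich} to each interacting pair, and sum by Cauchy--Schwarz.
\end{proof}

\subsection{Decomposition of the Nonlinearity}

Put $N_0:=N/16$, $\ell:=P_{\le N_0}u$ and $h:=u-\ell$. The function $\ell$ has frequencies at most $N/8$, so
\[
I\ell=\ell,\qquad IF(\ell)=F(\ell).
\]
By \eqref{strich},
\begin{equation}\label{low}
\|\ell\|_{L^4}+\|\nabla\ell\|_{L^4}\lesssim X .
\end{equation}
For $K>N_0$ we have $a_K\lesssim(X/N)(N/K)^\sigma$ and $\|Iu_K\|_Y\lesssim X/K$. Consequently
\begin{equation}\label{theta}
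\theta:=\sum_{K>N_0}w(K)^3\bigl(a_K+\|Iu_K\|_Y\bigr)\lesssim\frac XN .
\end{equation}

Let $\tilde u$ denote either $u$ or $Iu$. In both cases $\tilde u=\ell+\sum_{K>N_0}\tilde u_K$. Expanding the cubic nonlinearity, we write
\begin{equation}\label{split}
F(\tilde u)=F(\ell)+\mathcal L(\tilde u-\ell)+Q(\tilde u),\qquad \mathcal Lg:=2|\ell|^2g+\ell^2\bar g .
\end{equation}
Here $Q$ collects the terms with at least two factors of frequency above $N_0$. Order the three factors of such a term by frequency, breaking ties by position, and sum over the lowest one. This writes $Q(\tilde u)$ as a sum, over $K_1\ge K_2>N_0$, of at most six expressions
\begin{equation}\label{pieces}
\tilde u_{K_1}^*\,G,\qquad G=\tilde u_{K_2}^*\,(P_{\le K'}\tilde u)^*,\qquad K'\in\{K_2/2,K_2\}.
\end{equation}
The function $G$ has frequencies at most $4K_2$, and
\begin{equation}\label{G}
\|G\|_{L^2}\lesssim w(K_2)\|\tilde u_{K_2}\|_Y\|\tilde u\|_{L^4}.
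\end{equation}

\begin{lemma}\label{tri}
If the spatial Fourier support of $v$ is contained in the support of the symbol of $P_K$, then
\begin{align*}
|\la\mathcal Lh,v\ra|&\lesssim\|u\|_{L^4}^2\,\|v\|_Y\sum_{K_1\ge K/12}a_{K_1},\\
|\la Q(\tilde u),v\ra|&\lesssim\theta\,\|\tilde u\|_{L^4}\|v\|_Y\sum_{K_1\ge K/12}\|\tilde u_{K_1}\|_Y .
\end{align*}
\end{lemma}

\begin{proof}
Both $\mathcal Lu_{K_1}$ and the expressions \eqref{pieces} have frequencies at most $6K_1$. Hence only $K_1\ge K/12$ contributes. For the first bound, apply Lemma \ref{bilinear} at scale $N_0$ with $G=|\ell|^2$ or $G=\ell^2$. For the second, apply it at scale $K_2$, use \eqref{G}, and sum in $K_2$ by the definition of $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{control}}

Let $t_0$ be the left endpoint of $J$. Write $\eta:=\|u\|_{L^4}$ and $D:=\|Iu(t_0)\|_{H^1}$. We estimate the three terms of \eqref{split}, with $\tilde u=u$, in Duhamel's formula.

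The term $F(\ell)$ has frequencies below $N$. By duality, \eqref{strich} and \eqref{low}, its contribution to $X$ is bounded by a constant times
\[
\|F(\ell)\|_{L^{4/3}}+\|\nabla F(\ell)\|_{L^{4/3}}\lesssim\eta^2X .
\]
For the other two terms we use duality on each dyadic piece, Lemma \ref{tri}, and \eqref{schur}. They contribute $O((\eta^2+\theta\eta)X)$. In view of \eqref{theta}, there is $C_2\ge1$ such that
\begin{equation}\label{boot}
X\le C_2\bigl(D+\eta^2X+\eta X^2/N\bigr).
\end{equation}
Since $u$ is smooth, $X([t_0,t])$ is continuous in $t$, and it equals $D$ at $t=t_0$. Fix $\eta_0\le1$ with $C_2\eta_0^2\le1/4$. A continuity argument in \eqref{boot} shows that
\begin{equation}\label{step}
\eta\le\eta_0\ \text{ and }\ D\le\frac{N}{16C_2^2}\quad\Longrightarrow\quad X\le2C_2D .
\end{equation}

Now let $J=[0,\kappa/\log N]$ and $A\le\kappa N$. By \eqref{coercive}, $\|u(0)\|_{H^\sigma}\lesssim N$. For small $\kappa$, Proposition \ref{HK}(b) therefore gives $\|u\|_{L^4}\le B$. Split $J$ into $n\le1+(B/\eta_0)^4$ intervals, on each of which the $L^4$ norm is at most $\eta_0$. The number $n$ is bounded in terms of $s$ and $M$, and $\|Iu(0)\|_{H^1}\lesssim\kappa N$. After decreasing $\kappa$ we may thus apply \eqref{step} on these intervals one after another. Adding the resulting bounds gives $X(J)\lesssim A$. \qed

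\begin{remark}\label{small}
By \eqref{strich} and duality, $\|\ell\|_Y\lesssim M^{1/2}+\eta^3$. Also $\|h\|_{L^4}\lesssim\theta$. Hence
\[
\eta\lesssim M^{1/2}+\eta^3+X/N,
\]
with a constant that is uniform for $M\le1$. If $M$ and $\kappa$ are small, this inequality and \eqref{boot} close by a joint continuity argument on $[0,1/\log N]$. So for small mass the only Strichartz input is Proposition \ref{HK}(a).
\end{remark}

\section{The Energy Increment}\label{increment}

In this section we prove Proposition \ref{incr}. Replacing $J$ by $[0,t]$, we may assume that $t$ is its right endpoint. Proposition \ref{control} and \eqref{theta} give
\begin{equation}\label{known}
X\lesssim A,\qquad \theta\lesssim A/N\lesssim1,\qquad \|u\|_{L^4}+\|Iu\|_{L^4}\lesssim1 .
\end{equation}
For the last bound we used $\|Iu\|_{L^4}\lesssim\|\ell\|_{L^4}+\theta$.

Put $W:=-\Delta Iu+IF(u)$ and $\mathcal C:=IF(u)-F(Iu)$. Then $\partial_tIu=-iW$, and the $L^2$ gradient of $E$ at $Iu$ is $W-\mathcal C$. It follows that
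\[
\frac{d}{dt}E(Iu)=-\operatorname{Im}\int_{\T^2}W\,\overline{\mathcal C}\,dx,
\]
and so
\begin{equation}\label{two}
|E(Iu(t))-E(Iu(0))|\le|\la\mathcal C,\Delta Iu\ra|+\|IF(u)\|_{L^2}\|\mathcal C\|_{L^2}.
\end{equation}
In $\mathcal C$ the terms $F(\ell)$ cancel, and \eqref{split} leaves
\begin{equation}\label{C}
\mathcal C=(I\mathcal Lh-\mathcal LIh)+IQ(u)-Q(Iu).
\end{equation}
We show that each term on the right of \eqref{two} is $O(A^3/N)$.

\subsection{The Quartic Term}

The two terms of \eqref{C} involving $Q$ need no cancellation. We have $\|\Delta I^2u_K\|_Y\lesssim\omega_K^2a_K$. By Lemma \ref{tri}, \eqref{known} and \eqref{schur},
\[
|\la IQ(u),\Delta Iu\ra|\lesssim\theta\sum_K\omega_K^2a_K\sum_{K_1\ge K/12}a_{K_1}\lesssim\theta X^2 .
\]
Similarly, $\|\Delta Iu_K\|_Y\lesssim K\omega_Ka_K$ and $\|Iu_{K_1}\|_Y\lesssim\omega_{K_1}a_{K_1}/K_1$. Schur's test gives
\[
|\la Q(Iu),\Delta Iu\ra|\lesssim\theta\sum_K\sum_{K_1\ge K/12}\frac{K}{K_1}\,\omega_Ka_K\,\omega_{K_1}a_{K_1}\lesssim\theta X^2 .
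\]
Both bounds are $O(A^3/N)$.

It remains to treat the commutator in \eqref{C}. Since $I$ commutes with conjugation, it is a sum over $K>N_0$ of terms
\[
I(Gf)-G\,If,\qquad f=u_K^*,\qquad G\in\{2|\ell|^2,\ell^2\}.
\]
The function $G$ has frequencies at most $N/4$. By \eqref{low} and \eqref{known},
\begin{equation}\label{gradG}
\|\nabla G\|_{L^2}\lesssim\|\ell\|_{L^4}\|\nabla\ell\|_{L^4}\lesssim A .
\end{equation}
Only one power of $A$ appears, because the undifferentiated factor is controlled by the mass through Proposition \ref{control}.

The Fourier supports of $f$ and $Gf$ lie in $\{|\xi|\le4K\}$. If $K\ge N$, they also lie in $\{|\xi|\ge K/4\}$. Multiply $m(\xi/N)$ by a smooth cutoff at scale $K$ which equals $1$ on the relevant ball or annulus. Call the resulting symbol $\mu_K$, and let $k_K$ be its convolution kernel on $\R^2$. The functions $(K/\omega_K)\mu_K(K\,\cdot)$ are supported in a fixed ball and are uniformly bounded in $C^4$. Therefore
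\[
\int_{\R^2}|y|\,|k_K(y)|\,dy\lesssim\frac{\omega_K}{K^2}.
\]
Viewing $f$ and $G$ as periodic functions on $\R^2$, we have
\[
\bigl(I(Gf)-G\,If\bigr)(x)=\int_{\R^2}k_K(y)\bigl(G(x-y)-G(x)\bigr)f(x-y)\,dy .
\]
By \eqref{gradG}, $\|G(\cdot-y)-G\|_{L^2}\lesssim|y|A$. Only the frequencies $|\xi|\le4K$ of $\Delta Iu$ contribute to the pairing, and that part of $\Delta Iu$ has $Y$ norm $O(KX)$. Applying Lemma \ref{bilinear} at scale $N_0$ for each $y$, we obtain
\[
|\la I(Gf)-G\,If,\Delta Iu\ra|\lesssim\frac{\omega_K}{K^2}\cdot A\cdot a_K\cdot KX\lesssim\frac{A^3}{K}.
\]
Summing over $K>N_0$ proves
\begin{equation}\label{quartic}
|\la\mathcal C,\Delta Iu\ra|\lesssim A^3/N .
\end{equation}

\subsection{The Sextic Term}

We claim that
\begin{equation}\label{L2}
\|F(\ell)\|_{L^2}\lesssim A,\qquad
\|I\mathcal Lh\|_{L^2}+\|\mathcal LIh\|_{L^2}+\|IQ(u)\|_{L^2}+\|Q(Iu)\|_{L^2}\lesssim\frac{A^2}{N}.
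\end{equation}

The embedding $W^{1,4/3}(\T^2)\subset L^4(\T^2)$ gives, at each time,
\[
\|\ell^2\|_{L^4_x}\lesssim\|\ell\|_{L^2_x}\bigl(\|\ell\|_{L^4_x}+\|\nabla\ell\|_{L^4_x}\bigr).
\]
By mass conservation and \eqref{low}, $\|\ell^2\|_{L^4}\lesssim A$. The first bound in \eqref{L2} follows, since $\|F(\ell)\|_{L^2}\le\|\ell\|_{L^4}\|\ell^2\|_{L^4}$.

For $K>N_0$, the symbol of $I$ is comparable to $\omega_K/K$ on the Fourier supports of $u_K$ and $\mathcal Lu_K$. H\"older's inequality and \eqref{strich} give
\[
\|I\mathcal Lu_K\|_{L^2}+\|\mathcal LIu_K\|_{L^2}\lesssim\|\ell^2\|_{L^4}\,w(K)\|Iu_K\|_Y .
\]
The sum over $K>N_0$ is $O(A\theta)=O(A^2/N)$.

Next consider a piece \eqref{pieces} of $Q$. We show that its contribution to $IQ(u)$, or to $Q(Iu)$, has $L^2$ norm at most a constant times
\begin{equation}\label{piecebound}
\frac{K_2}{K_1}\,\omega_{K_1}a_{K_1}\|G\|_{L^2}.
\end{equation}
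For $Q(Iu)$, place $Iu_{K_1}$ in $L^\infty_tL^2_x$ and use Bernstein's inequality
\[
\|G\|_{L^2_tL^\infty_x}\lesssim K_2\|G\|_{L^2}.
\]
The same argument applies to $IQ(u)$ when $K_1\ge32K_2$, because the product then has frequency comparable to $K_1$.

If instead $K_2\le K_1<32K_2$, the product may have much lower frequency, and we apply Bernstein's inequality to the output. Since $s>0$ and $K_1>N_0$,
\[
\sum_{|\xi|\le6K_1}m(\xi/N)^2\lesssim\omega_{K_1}^2 .
\]
Hence
\[
\|I(u_{K_1}^*G)\|_{L^2}\lesssim\omega_{K_1}\|u_{K_1}^*G\|_{L^2_tL^1_x}\lesssim\omega_{K_1}a_{K_1}\|G\|_{L^2},
\]
which is again \eqref{piecebound}.

Sum \eqref{piecebound} over $K_1\ge K_2$, and then over $K_2>N_0$ using \eqref{G} and \eqref{known}. The total is $O(X\theta)=O(A^2/N)$. This proves \eqref{L2}.

By \eqref{split}, \eqref{C} and \eqref{L2}, we have $\|IF(u)\|_{L^2}\lesssim A+A^2/N\lesssim A$ and $\|\mathcal C\|_{L^2}\lesssim A^2/N$. Inserting these bounds and \eqref{quartic} into \eqref{two} completes the proof of Proposition \ref{incr}. \qed

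\section{Appendix: The Almost Conservation Law Is Sharp}\label{app}

On $\R^2$, the gain in the increment of $E(Iu)$ can be improved to $N^{-2+}$ by adding a correction term \cite{CKSTT08}. On the torus no such improvement of \eqref{law} is possible. This is a short consequence of Chen's example, and it is not used elsewhere in the paper.

The example is announced in \cite[Theorem 1, (2.1) and \S4]{C2}, with proofs in \cite{C3}. It consists of a smooth solution $u$ of \eqref{nls}, times $t_q\to\infty$, and frequencies $k_q\in\Z^2$ such that
\begin{equation}\label{chen}
|k_q|=t_q^{1+o(1)},\qquad |k_q|\,|\hat u(2t_q,k_q)|\ge|k_q|^{-1/(2q)} .
\end{equation}

\begin{proposition}
Let $0<s<1$ and let $u$ be this solution. Then $A_N(u(t))$ is bounded uniformly in $N$ and $t$. Moreover, there are dyadic numbers $N_q\to\infty$ with $t_q=N_q^{1+o(1)}$ and
\[
E(I_{N_q}u(0))-E(I_{N_q}u(2t_q))\ge N_q^{-o(1)} .
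\]
Consequently, for no $\varepsilon>0$ can $E(I_Nu)$ have increments $O(N^{-1-\varepsilon})$ on all unit time intervals. This remains true after adding to $E(I_Nu)$ any correction of size $O(N^{-\varepsilon})$.
\end{proposition}

\begin{proof}
The solution is bounded in $H^1$ and $m\le1$, which gives the first assertion. The Sobolev embedding $H^1\subset L^6$ and the bound $\|u-Iu\|_{L^2_x}\lesssim1/N$ show that
\[
E(u)-E(Iu(t))=\frac12\sum_\xi\bigl(1-m(\xi/N)^2\bigr)|\xi|^2|\hat u(t,\xi)|^2+O(1/N).
\]
At $t=0$ the right side is $O(1/N)$, since $u_0$ is smooth. Choose $N_q$ with $4N_q\le|k_q|<8N_q$, so that $m(k_q/N_q)\le4^{s-1}<1$. All terms of the sum are nonnegative. By \eqref{chen}, at $t=2t_q$ the term $\xi=k_q$ alone is at least a constant times $N_q^{-1/q}$. Subtracting the two identities gives the stated lower bound.

If the increments were $O(N^{-1-\varepsilon})$, with or without such a correction, the total change on $[0,2t_q]$ would be at most $N_q^{-\varepsilon+o(1)}$. This is a contradiction.
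\end{proof}

\end{document}
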